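\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\ma}{{\mathfrak A}}
\newcommand{\mb}{{\mathfrak B}}
\newcommand{\mc}{{\mathfrak C}}
\newcommand{\mh}{{\mathfrak H}}
\newcommand{\mm}{{\mathfrak M}}
\newcommand{\mn}{{\mathfrak N}}
\newcommand{\ms}{{\mathfrak S}}
\renewcommand{\L}{{\cal L}}
\newcommand{\E}{{\cal E}}
\newcommand{\loo}{L_{\omega\omega}}
\newcommand{\LS}[1]{\mbox{LS}(#1)}
\newcommand{\st}{{}^*}
\newcommand{\Reg}{{\rm Reg}}
\newcommand{\ecf}{{\rm ecf}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\dcl}{{\rm dcl}}
\newcommand{\qc}{Q^{\rm cov}}
\newcommand{\rest}{{\restriction}}
\def\proof{\noindent{\bf Proof.}\hspace{1mm} }
\def\qed{$\Box$\medbreak}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}

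\title{Maximal Logics with Compactness and the L\"owenheim-Skolem Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that Lindstr\"om's Theorem, read as a statement of maximality, has an analogue at uncountable cardinals. In ZFC, for every infinite $\kappa$ there are arbitrarily large $\lambda$ for which some proper extension of first order logic is maximal with $\kappa$-compactness and the L\"owenheim-Skolem property down to $\lambda$. Every inaccessible $\lambda>\kappa$ will do. The logic is even maximal with the L\"owenheim-Skolem property alone: it extends a logic above which that property implies $\kappa$-compactness.
\end{abstract}

Lindstr\"om \cite{Lin69} proved that $\aleph_0$-compactness and the L\"owenheim-Skolem property down to $\aleph_0$ leave no room for extending first order logic. Finding a second theorem of this kind is an old aim of abstract model theory; see Barwise \cite{Bar74} and the accounts in \cite{She12,VV24}. Shelah and V\"a\"an\"anen \cite{ShVa05} showed that once the cardinals are raised, one cannot expect a logic which contains all others with the two properties. This leaves the question whether there is a \emph{maximal} one. Zorn's Lemma does not answer it, since a chain of compact logics need not have an $\aleph_0$-compact upper bound \cite[Proposition 2]{ShVa05}. The known maximality theorems use other properties, such as a \L o\'s theorem \cite{Sgr77}, strong undefinability of well-order \cite{She12}, or conditions on a submodel relation \cite{VV24}. We know of no earlier logic beyond $\loo$ which is maximal in Lindstr\"om's own terms.

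We prove (Corollary~\ref{cor}) that such logics exist, with any prescribed degree of compactness and without set-theoretic assumptions. The reason is a stronger fact (Theorem~\ref{compact}): there is a logic $\L_0$ with the L\"owenheim-Skolem property down to $\lambda$ such that \emph{every} extension of $\L_0$ with this property is $\kappa$-compact.

We use the terminology of \cite[Chapter II]{BarFef85}. Logics are regular, so they are closed under the first order operations, relativization and substitution, and each sentence involves finitely many symbols. Vocabularies may be taken to be relational. A generalized quantifier is identified with an isomorphism-closed class of structures of a finite vocabulary, and is always used in relativized form. A logic is \emph{$\kappa$-compact} if every finitely satisfiable set of at most $\kappa$ sentences has a model. It has $\LS{\lambda}$ if every satisfiable sentence has a model of cardinality $\le\lambda$. A logic is \emph{maximal} with a property if it has the property and no proper extension of it does.

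\begin{thm}{\rm\cite{Lin69}}\label{lind}
The logic $\loo$ is maximal with $\aleph_0$-compactness and $\LS{\aleph_0}$.
\end{thm}

For uncountable $\lambda$, maximality is the most one can ask for. The cofinality quantifiers ``the cofinality is $\aleph_0$'' and ``the cofinality is in $[\aleph_1,\lambda]$'' each give a fully compact logic \cite{She75} with $\LS{\lambda}$. Together they produce a sentence with large models only \cite[Proposition 3]{ShVa05}. We shall use sentences of this sort to force a logic to have nonstandard small models.

The plan is as follows. We use cofinalities of linear orders to write names on the elements of a structure. We then build a somewhat saturated elementary extension $\st V$ of the universe in which distinct internal names are still distinct when read from outside. This gives quantifiers which recognize a given structure together with its iterated nonstandard extensions. In a logic with these quantifiers, $\LS{\lambda}$ provides for each sentence an iterated extension which respects that sentence. Different sentences get different iterations, but all of them lie in $\st V$, and the saturation of $\st V$ yields compactness.

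\begin{dfn}\label{suitable}
Let $\sigma$ be an uncountable regular cardinal. A cardinal $\lambda$ is \emph{$\sigma$-suitable} if there are a cardinal $\nu=\aleph_\nu>\sigma$ and a regular $\mu\ge\nu$ such that
\[\nu^{<\sigma}=\nu\quad\mbox{and}\quad\nu^\sigma=2^{<\mu}=\lambda.\]
\end{dfn}

If $\nu=\beth_\nu>\sigma$ has cofinality $\sigma$, then $2^\nu$ is $\sigma$-suitable, with $\mu=\nu^+$. So there are arbitrarily large $\sigma$-suitable cardinals. Every inaccessible $\lambda>\sigma$ is $\sigma$-suitable, with $\nu=\mu=\lambda$.

Fix $\sigma,\nu,\mu,\lambda$ as in the definition. Note that $\lambda^{<\sigma}=\lambda=|H(\mu)|$. Let $\Reg$ be the set of infinite regular cardinals below $\mu$. Let $T={}^{<\sigma}\nu$ and $\Omega={}^\sigma\nu$. The members of $T$ are \emph{nodes}, and $\lh(u)$ is the length of the node $u$. Fix a one-one map $u\mapsto\theta_u$ from $T$ into the regular cardinals strictly between $\sigma^+$ and $\nu$. Fix also $\Omega_0\subseteq\Omega$ with $|\Omega_0|=|\Omega\setminus\Omega_0|=\lambda$.

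Let $\mh$ be $(H(\mu),\in)$ expanded by a well-ordering, the map $u\mapsto\theta_u$, and a constant for each element. Definable closure, $\dcl$, always refers to the vocabulary of $\mh$. Definably closed sets are elementary submodels.

A \emph{test} is a triple $z=(\rho,h,\E)$, where $\rho>\sigma$ is regular, $h:\rho\times\rho\to\sigma$, and $\E$ is a family of subsets of $\rho$ such that $\rho$ is not the union of fewer than $\rho$ members of $\E$. A pair $(\beta,i)\in\rho\times\sigma$ \emph{escapes} $E\in\E$ if there is $\alpha<\beta$ with $\alpha\notin E$ and $h(\alpha,\beta)<i$.

Models with prescribed cofinalities go back to Shelah \cite{She75}. We have to prescribe the cofinalities of all regular cardinals of a model independently, while also saturating the model. The first step is to give each regular cardinal a cofinal $\omega$-sequence which does not interfere with the others.

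\begin{lem}\label{rank}
There are $\mm_0\succ\mh$ and functions $r:M_0\times\Reg^{\mm_0}\to\omega$ and $c:\Reg^{\mm_0}\times\omega\to M_0$ such that for all $\theta,\rho\in\Reg^{\mm_0}$ and $m,n<\omega$:
\begin{enumerate}
\item[{\rm(r1)}] $r(g(a_1,\dots,a_k),\theta)\le\max_l r(a_l,\theta)$ for every $\mh$-definable function $g$. The elements $a$ of $\mh$ have $r(a,\theta)=0$.
\item[{\rm(r2)}] $c(\theta,n)<\theta$ and $r(c(\theta,n),\theta)\le n+1$. If $\rho\ne\theta$, then $r(c(\rho,n),\theta)\le r(\rho,\theta)$.
\item[{\rm(r3)}] If $a<\theta$ and $r(a,\theta)\le n$, then $a<c(\theta,n)$.
\item[{\rm(r4)}] Suppose $z=(\rho,h,\E)$ is a test in $\mm_0$, $E\in\E$, $r(z,\rho)\le m$, $r(E,\rho)\le m$ and $r(z,\sigma)\le n$. Then $(c(\rho,m),c(\sigma,n))$ escapes $E$.
\end{enumerate}
\end{lem}

\proof Let $\Gamma$ be a $\lambda^+$-saturated dense linear order without end points, and order $\Gamma\times\omega$ lexicographically. Add a unary function symbol $t_q$ for each $q\in\Gamma\times\omega$. We say ``definable below $q$'' if the only new symbols used are $t_{q'}$ with $q'<q$.

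There is a model $\mc$ of all sentences true in every expansion of $\mh$ such that, for all $q$ and all $\theta\in\Reg^\mc$,
\begin{equation}\label{dom}
t_q(\theta)<\theta,\mbox{ and every $y<\theta$ definable from $\theta$ below $q$ is less than $t_q(\theta)$.}
\end{equation}
Indeed, (\ref{dom}) is a scheme of first order sentences, and finitely many instances can be satisfied in $\mh$ by choosing the relevant $t_q$ in increasing order of $q$. As $\mu$ is regular, $\mc$ satisfies the replacement scheme in the enlarged vocabulary.

We choose, one at a time, elements $\theta\in\Reg^\mc$ and points $p(\theta)\in\Gamma$, and we put
\[c(\theta,n)=t_{(p(\theta),n)}(\theta).\]
At each step $\theta$ is a new element of the definable closure of the $c(\rho,n)$ defined so far. Using saturation, we choose $p(\theta)$ so that $p$ remains strictly \emph{order reversing}. After $\omega$ rounds of at most $\lambda$ steps each, the definable closure $\mm_0$ of all the $c(\theta,n)$ is such that the domain of $p$ is $\Reg^{\mm_0}$.

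A \emph{support} of $a$ is a finite sequence $\langle(\rho_l,n_l):l<k\rangle$ such that
\[\rho_l\in\dcl\{c(\rho_i,n_i):i<l\}\mbox{ for all }l<k,\qquad a\in\dcl\{c(\rho_i,n_i):i<k\}.\]
Supports can be concatenated, and appending $(\rho,n)$ to a support of $\rho$ gives a support of $c(\rho,n)$. So by induction along the construction every $a\in M_0$ has a support, and every $\theta$ has a support in which $\theta$ does not occur. Let $r(a,\theta)$ be the least $n$ such that some support of $a$ contains no pair $(\theta,m)$ with $m\ge n$. Then (r1) and (r2) hold.

\claim{} If $r(a,\theta)\le n$, then there is $B\in\mc$, definable from $\theta$ below $(p(\theta),n)$, such that $\mc\models a\in B\wedge|B|<\theta$.
\medskip

Take a support witnessing $r(a,\theta)\le n$. We define sets $B_l$ of size $<\theta$ which contain the tuple $\bar c_l=\langle c(\rho_i,n_i):i<l\rangle$. Let $B_0=\{\emptyset\}$. Given $B_l$, write $\rho_l=g(\bar c_l)$ with $g$ definable in $\mh$, and let
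\[B_{l+1}=\begin{cases}
\{\bar x^\frown t_{(p(\rho_l),n_l)}(g(\bar x)):\bar x\in B_l\}&\mbox{if }\rho_l\ge\theta,\\
\{\bar x^\frown y:\bar x\in B_l,\ y\in g(\bar x)\in\theta\}&\mbox{if }\rho_l<\theta.
\end{cases}\]
In the first case $(p(\rho_l),n_l)<(p(\theta),n)$. In the second case $|B_{l+1}|<\theta$ because $\theta$ is regular. A definable image of $B_k$ serves as $B$. The Claim is proved.

Suppose $r(a,\theta)\le n$ and $y=f(a,\theta)<\theta$, where $f$ is definable below $(p(\theta),n)$. Then $y\le\sup(\{f(x,\theta):x\in B\}\cap\theta)<\theta$. Applying (\ref{dom}) to this supremum we get:
\begin{equation}\label{dom2}
\begin{array}{c}\mbox{if $r(a,\theta)\le n$, then every $y<\theta$ definable from $a,\theta$}\\
\mbox{below $(p(\theta),n)$ is less than $c(\theta,n)$.}\end{array}
\end{equation}
This includes (r3). For (r4), let $B\ni E$ be given by the Claim for $\rho$ and $m$. Let $\alpha<\rho$ be the least ordinal of $\mc$ outside $\bigcup(B\cap\E)$. It is definable from $z$ below $(p(\rho),m)$, so $\alpha<c(\rho,m)$ by (\ref{dom2}). Since $p(\rho)<p(\sigma)$, the ordinal $h(\alpha,c(\rho,m))$ is definable from $z$ below $(p(\sigma),n)$. So it is less than $c(\sigma,n)$. Thus the conclusion of (r4) holds in $\mc$, and hence in $\mm_0$. \qed

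Suppose $x\mapsto\st x$ is an elementary embedding of $V$ into a class model $\st V$, not assumed well-founded. The elements of $\st V$ are called \emph{internal}. We identify an internal set with the set of its members. When speaking of internal cardinalities or cofinalities we write $\sigma,\lambda,\theta_u$ also for the corresponding objects of $\st V$. For an internal ordinal $\rho$, let $\ecf(\rho)$ be the true cofinality of the linear order of its members. Call $u\in\st T$ \emph{active} if $\ecf(\theta_u)=\theta_v$ for some $v\in T$.

\begin{pro}\label{ext}
There are an elementary embedding $V\to\st V$, a one-one map $e:\st\Omega\to\Omega\setminus\Omega_0$, and a weakly increasing unbounded map $\ell:\st\sigma\to\sigma$ such that:
\begin{enumerate}
\item[{\rm(a)}] Any set of fewer than $\mu$ internal objects is contained in some $\st X$ with $|X|<\mu$. The set $\st\lambda$ has $\lambda$ members.
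\item[{\rm(b)}] Any family of fewer than $\sigma$ internal sets with the finite intersection property has a common member.
\item[{\rm(c)}] If $0<\delta<\mu$, there is $\zeta\in\st\delta$ with $\zeta\ge\st\xi$ for all $\xi<\delta$.
\item[{\rm(d)}] $\ecf(\st\sigma)=\sigma$, and $\ecf(\rho)>\sigma$ for every other internal infinite regular cardinal $\rho$.
\item[{\rm(e1)}] If $\rho$ is an internal regular cardinal and $\ecf(\rho)=\theta_v$, then $\rho=\theta_u$ for some $u\in\st T$ with $\ell(\lh(u))=\lh(v)$.
\item[{\rm(e2)}] If $b\in\st\Omega$, then $\ecf(\theta_{b\rest i})=\theta_{e(b)\rest\ell(i)}$ for all sufficiently large $i\in\st\sigma$.
\item[{\rm(e3)}] If $\langle u_i:i\in\st\sigma\rangle$ is an internal sequence of active nodes, then some $b\in\st\Omega$ extends $u_i$ for unboundedly many $i$.
\item[{\rm(f)}] If $(\rho,h,\E)$ is an internal test and $E_\xi\in\E$ for $\xi<\sigma$, then some pair escapes all the $E_\xi$.
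\end{enumerate}
\end{pro}

\proof Let $\mm$ be a $\lambda^+$-saturated elementary extension of the two-sorted structure $(\mm_0,(\omega,<),r,c)$. We call the elements of its second sort \emph{ranks}. Conditions (r1)--(r4) hold in $\mm$. By (r2) and (r3), $c(\theta,n)$ is strictly increasing in $n$.

In $\mm$, say that $b\in\Omega$ \emph{owns} the node $u$ if $u\subseteq b$ and $\lh(u)\ge c(\sigma,r(b,\sigma))$. A node has at most one owner. For if $b\ne b'$ and $r(b',\sigma)\le r(b,\sigma)$, then by (r1) and (r3) they already differ below $c(\sigma,r(b,\sigma))$.

We build an increasing continuous chain of definably closed subsets $W_\alpha$ of the first sort of $\mm$, each of cardinality $\lambda$, starting with $W_0=H(\mu)$. Along the way, elements $\theta$ of $\Reg^\mm$ get \emph{treated}. A treated $\theta$ has a regular cardinal $\chi_\theta$, with $\sigma\le\chi_\theta<\nu$, and a strictly increasing sequence of ranks $\langle n_{\theta,\xi}:\xi<\chi_\theta\rangle$. We maintain:
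\begin{equation}\label{inv}
\mbox{if $\theta$ is treated and $a\in W_\alpha$, then $r(a,\theta)\le n_{\theta,\xi}$ for some $\xi<\chi_\theta$.}
\end{equation}
By (r1) it suffices to check this for the generators we add. There are two kinds of steps.

\medskip\noindent{\bf Step A.} We treat a new $\theta\in\Reg^\mm\cap W_\alpha$. Given $\chi_\theta$, which is specified below, we use saturation to choose the ranks $n_{\theta,\xi}$ above all $r(a,\theta)$, $a\in W_\alpha$. We add all the elements $c(\theta,n_{\theta,\xi})$. By (r2), condition (\ref{inv}) holds for $\theta$ and is preserved for the cardinals treated earlier.

\medskip\noindent{\bf Step B.} We are given a nonempty family of fewer than $\sigma$ members of $W_\alpha$ with the finite intersection property. Choose in $W_\alpha$ a common member of each finite subfamily. For each treated $\theta$, one rank $n_{\theta,\xi(\theta)}$ bounds $r(a,\theta)$ for all the chosen $a$, since $\chi_\theta\ge\sigma$. By saturation there is $x$ which belongs to every set of the family and has $r(x,\theta)\le n_{\theta,\xi(\theta)}$ for all treated $\theta$. We add $x$.

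\medskip
The construction consists of $\sigma$ rounds of $\lambda$ steps. In each round we attend to all cardinals and all families present at its beginning. Assign distinct members of $\Omega\setminus\Omega_0$ to the steps.

We treat $\sigma$ first, with $\chi_\sigma=\sigma$. By (\ref{inv}) and (r3), every $i<\sigma$ which later appears in some $W_\alpha$ is below some $c(\sigma,n_{\sigma,\xi})$. Let $\ell(i)$ be the least such $\xi$. Suppose we treat $\theta\ne\sigma$. If $\theta=\theta_u$ for a node $u$ with an owner $b$ in $\mm$, we put
\[\chi_\theta=\theta_{e(b)\rest\ell(\lh(u))}.\]
Here, if $e(b)$ is not yet defined, we let it be the member of $\Omega\setminus\Omega_0$ assigned to the present step. In all other cases we put $\chi_\theta=\sigma^+$.

Let $W\succ\mh$ be the union of the chain. It has cardinality $\lambda$. Each element of $W$ is a member of some $X\in H(\mu)$, because this property passes to the generators added in Steps A and B and to definable closures. We extend $W$ to $\st V$ as a limit ultrapower \cite{Kei63}. The elements of $\st V$ are the equivalence classes of pairs $(f,a)$, where $f$ is a function with domain $X\in H(\mu)$ and $W\models a\in X$. We let $(f,a)\in(g,b)$ if
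\[W\models\langle a,b\rangle\in\{\langle x,y\rangle:f(x)\in g(y)\},\]
and similarly for equality. The usual proof of \L o\'s's Theorem applies. The map $(f,a)\mapsto f(a)$ identifies $\st H(\mu)$ with $W$.

Now (a) is clear. For (b), choose a point in each finite intersection. By (a) these points lie in some $\st X$ with $|X|<\mu$. After intersecting the sets with $\st X$ and applying a bijection, we may assume they belong to $W$, and Step B applies.

For $\theta\in\Reg^W$ the sequence $\langle c(\theta,n_{\theta,\xi}):\xi<\chi_\theta\rangle$ is cofinal in $\theta$, by (\ref{inv}) and (r3). So $\ecf(\theta)=\chi_\theta$. An internal regular $\rho\ge\st\mu$ has $\ecf(\rho)\ge\mu$, by (a). This gives (d) and (e1), and shows that the active nodes are exactly the nodes of $W$ which have an owner. For $\theta\in\Reg$, the ordinal $c(\theta,n_{\theta,0})$ is above all $\st\xi$, $\xi<\theta$. This gives (c). If $b\in\st\Omega$, then by (\ref{inv}) $b$ owns $b\rest i$ for all sufficiently large $i\in\st\sigma$. So $e(b)$ is defined and (e2) holds.

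For (e3), let $\bar u$ be the given sequence. Choose $n=n_{\sigma,\xi}\ge r(\bar u,\sigma)$, and let $i=c(\sigma,n)$. Let $b\in\mm$ own $u_i$. By (r1)--(r3),
\[c(\sigma,r(b,\sigma))\le\lh(u_i)<c(\sigma,n+1),\]
so $r(b,\sigma)\le n$. If the set $\{j:u_j\subseteq b\}$ were bounded in $\mm$, then by (r1) and (r3) its supremum would be less than $c(\sigma,n)=i$. But $i$ belongs to this set. So the set is unbounded, and by elementarity such a $b$ exists in $W$.

For (f), we may assume by (a) that $\E$ has internal cardinality $<\mu$. If $\rho\ge\st\mu$, take $\alpha\notin\bigcup\E$; then $(\alpha+1,h(\alpha,\alpha+1)+1)$ escapes every member of $\E$. Otherwise $z=(\rho,h,\E)\in W$. As $\chi_\rho>\sigma$, some $m=n_{\rho,\zeta}$ bounds $r(z,\rho)$ and all the $r(E_\xi,\rho)$. Choose $n=n_{\sigma,\zeta'}\ge r(z,\sigma)$. The pair $(c(\rho,m),c(\sigma,n))$ is in $W$, and it escapes every $E_\xi$ by (r4). \qed

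Fix $\st V$, $e$ and $\ell$ as in the proposition. We now define the quantifiers.

A \emph{system} is a binary relation $I$ together with binary relations $J_i$, one for each $i$ in the field of $I$. It \emph{converges} to $b\in\Omega$ if $I$ is a nonempty linear order and for every $\xi<\sigma$ the following holds for all sufficiently large $i$: the relation $J_i$ is a linear order of cofinality $\theta_{b\rest\zeta}$ for some $\zeta\in[\xi,\sigma)$. A system has at most one limit, and every $b\in\Omega$ is a limit.

A \emph{marked structure} is a tuple $(X,R_1,\dots,R_k,Y)$, where $\emptyset\ne X\subseteq\Omega$, the $R_l$ are relations on $X$, and $Y$ is a family of subsets of $X$. It is a \emph{seed} if $X\subseteq\Omega_0$ and $|Y|\le\lambda$. We omit $Y$ when it is empty. An internal marked structure $\mb$ can be transported along $e$ to a real marked structure $e[\mb]$, which is never a seed. For a set $G$ of seeds of one similarity type, let
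\[G_0=G,\qquad G_{\eta+1}=G\cup\{e[\mb]:\mb\in\st(G_\eta)\},\]
with unions at limit stages. The sequence is increasing. Put $\bar G=G_\mu$. By (a), $\st\bar G=\bigcup_{\eta<\mu}\st(G_\eta)$, and so
\begin{equation}\label{fix}
\bar G=G\cup\{e[\mb]:\mb\in\st\bar G\}.
\end{equation}
By (a) and induction, every member of $\bar G$ has $|Y|\le\lambda$.

Consider a structure with unary relations $P,U$, relations $R_1,\dots,R_k$, a binary relation $\varepsilon$, a ternary relation $I$ and a 4-ary relation $J$. Each $x\in P$ has a system, given by $I(x,\cdot,\cdot)$ and the relations $J(x,i,\cdot,\cdot)$. Suppose $P\neq\emptyset$, the system of each $x\in P$ converges to some $m(x)$, and $m$ is one-one. Then we say that the structure \emph{represents} the image under $m$ of
\[\bigl(P,\ R_1\rest P,\dots,R_k\rest P,\ \{\{x\in P:\varepsilon(y,x)\}:y\in U\}\bigr).\]

In a partial order, a set $X$ is \emph{dominated} by $X'$ if each member of $X$ is below some member of $X'$. Here ``below'' and ``increasing'' are meant in the weak sense.

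\begin{dfn}
For a set $G$ of seeds of one similarity type, $Q_G$ is the class of structures which represent a member of $\bar G$. The class $\qc$ consists of the partial orders in which every subset of cardinality $\le\lambda$ is dominated by an increasing $\sigma$-sequence. The logic $\L_0$ is the extension of $\loo$ by $\qc$ and all the $Q_G$.
\end{dfn}

The quantifier $\qc$ is modelled on the $\aleph_0$-covers of \cite{She12}. A member of $\qc$ of cardinality $\le\lambda$ has a cofinal increasing $\sigma$-sequence.

\begin{pro}\label{ls}
$\L_0$ has $\LS{\lambda}$.
\end{pro}

\proof Suppose $\ma\models\phi$. Let $\gamma$ be a large regular cardinal. Choose an increasing sequence $\langle N_\xi:\xi<\sigma\rangle$ of elementary submodels of $H(\gamma)$ of cardinality $\lambda$, with $N_\xi\in N_{\xi+1}$ and $\lambda\subseteq N_0$. We put into $N_0$ the structure $\ma$, the relations defined in it by the subformulas of $\phi$, the parameters $\sigma,\nu,\lambda$ and $u\mapsto\theta_u$, and the sets $\bar G$ for the $Q_G$ occurring in $\phi$. Let
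\[N=\bigcup_{\xi<\sigma}\st N_\xi.\]
Then $N\prec\st H(\gamma)$, and $|N|=\lambda$ by (a). Since $\st\lambda\subseteq N$, every $X\in N$ of internal cardinality $\le\lambda$ is contained in $N$. For a structure or system $\mb\in N$, let $\mb|N$ be its restriction to $N$, viewed as a real object.

We shall show that for every quantifier $Q$ occurring in $\phi$,
\begin{equation}\label{los}
\mb\in\st Q\iff\mb|N\in Q\qquad\mbox{for all }\mb\in N.
\end{equation}
It then follows by induction on the subformulas $\psi$ of $\phi$ that $(\st\ma)|N\models\psi(\bar a)$ if and only if $\bar a\in\st(\psi^\ma)$. So $(\st\ma)|N$ is the required model.

\claim{1} If $X\in N$ and $X\cap N$ is internal, then $X\subseteq N$.
\medskip

If $X\cap N\subseteq\st N_\xi$ for some $\xi$, then $X\subseteq\st N_\xi$ by elementarity, as $\st N_\xi\in N$. Suppose there is no such $\xi$. Let $\langle N'_i:i\in\st\sigma\rangle$ be the image of the sequence $\langle N_\xi:\xi<\sigma\rangle$. By (c) there is $\delta\in\st\sigma$ with $X\cap N\subseteq N'_\delta$; take the least one. It is the least upper bound of the ordinals $\st\xi$, $\xi<\sigma$. So its internal cofinality $\rho$ satisfies $\rho<\st\sigma$ and $\ecf(\rho)=\sigma$, contrary to (d).

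\claim{2} If a system is in $N$, then its restriction to $N$ converges to $b'$ if and only if the system converges internally to some $b$ with $e(b)=b'$.
\medskip

Let $J\in N$ be a linear order of infinite internal cofinality $\rho$. If $\rho\le\lambda$, then $J|N$ has cofinality $\ecf(\rho)$. If $\rho>\lambda$, then each $J\cap\st N_\xi$ has a strict upper bound in $N$, so $J|N$ has cofinality $\sigma$, which is not of the form $\theta_v$. The implication from right to left now follows from (e2), since the relevant bounds in $I$ can be found in $N$.

Suppose the restriction converges to $b'$. By (e1) there is $i_0\in N$ such that for every $i\ge i_0$ in $N$ the order $J_i$ has internal cofinality $\theta_{u_i}$ with $u_i$ active. Also, for each $j\in\st\sigma$ we have $\ell(\lh(u_i))>\ell(j)$, and hence $\lh(u_i)>j$, for all sufficiently large $i$ in $N$. By elementarity, $u_i$ is defined for all $i\ge i_0$ in $I$, and internally $\lh(u_i)$ tends to $\sigma$. Therefore $I$ has internal cofinality $\sigma$.

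Let $I'\in N$ be any cofinal subset of $\{i:i\ge i_0\}$. It contains a cofinal $\st\sigma$-sequence which is a member of $N$, and all terms of this sequence are in $N$. By (e3) there is $b\in\st\Omega\subseteq N$ such that $\{i\in I':u_i\subseteq b\}$ is cofinal. The subsystem on this set converges internally to $b$. So its restriction converges to $e(b)$, and thus $e(b)=b'$. As $e$ is one-one, $b$ does not depend on $I'$. Hence $\{i\ge i_0:u_i\not\subseteq b\}$ is not cofinal, and the whole system converges internally to $b$.

\claim{3} The equivalence (\ref{los}) holds for $Q_G$.
\medskip

Suppose $\mb$ internally represents $\mb'=(X,\bar R,Y)$. Then $P^\mb$ has internal cardinality $\le\lambda$, so it is contained in $N$. By Claim 2 and elementarity, $\mb|N$ represents the image under $e$ of $(X,\bar R,Y\cap N)$. Conversely, if $\mb|N$ represents anything, then by Claim 2 and elementarity $\mb$ internally represents something. So we may assume that we are in this situation.

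If $\mb'\in\st\bar G$, then $Y$ has internal cardinality $\le\lambda$. So $Y\subseteq N$, and $\mb|N$ represents $e[\mb']\in\bar G$. If $\mb|N$ represents a member of $\bar G$, then this member is not a seed. By (\ref{fix}) and the injectivity of $e$, the structure $(X,\bar R,Y\cap N)$ is internal and belongs to $\st\bar G$. By Claim 1 it equals $\mb'$.

\claim{4} The equivalence (\ref{los}) holds for $\qc$.
\medskip

Suppose $D\in N\cap\st\qc$. Each $D\cap\st N_\xi$ is dominated by an internal increasing $\st\sigma$-sequence in $N$. By (d) it is dominated by a real increasing $\sigma$-sequence in $D|N$. So $D|N$ has a cofinal subset of size $\le\sigma$, and its subsets of size $<\sigma$ are bounded. Thus $D|N\in\qc$.

Conversely, let $\langle d_\xi:\xi<\sigma\rangle$ be increasing and cofinal in $D|N$. Then $D$ is directed. Internally, every subset of $D$ of size $<\sigma$ is bounded. Otherwise $N$ contains an unbounded increasing sequence of some internal regular length $\theta<\sigma$. As $\ecf(\theta)>\sigma$, some $d_\xi$ is above cofinally many of its terms, which is impossible.

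Suppose $D\notin\st\qc$. We argue internally, making all choices in $N$. Let $\{x_\alpha:\alpha<\rho\}$ be a set of least cardinality which is not dominated by $\sigma$ elements. Then $\sigma<\rho\le\lambda$. The set is not dominated by fewer than $\rho$ elements, so $\rho$ is regular. For $\beta<\rho$ let $\langle y_{\beta,i}:i<\sigma\rangle$ be an increasing sequence dominating $\{x_\alpha:\alpha<\beta\}$. For $\alpha<\beta$ let $h(\alpha,\beta)$ be the least $i$ with $x_\alpha\le y_{\beta,i}$, and let $h$ be $0$ elsewhere. Put $E_d=\{\alpha:x_\alpha\le d\}$. Then $(\rho,h,\{E_d:d\in D\})$ is an internal test.

By (f), some pair $(\beta,i)$ escapes all the $E_{d_\xi}$. So $y_{\beta,i}$ is below no $d_\xi$. But $y_{\beta,i}\in N$, a contradiction. \qed

The small model just constructed is nonstandard. The next lemma shows that this cannot be avoided in any extension of $\L_0$.

\begin{lem}\label{force}
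Suppose $\L\ge\L_0$ has $\LS{\lambda}$. Let $\ms=(\Omega_0,R_1,\dots,R_k)$ be a seed and $G=\{\ms\}$. Suppose $\psi\in\L$ has a model in which $(P,R_1,\dots,R_k)$ is isomorphic to $\ms$. Then $\psi$ has a model of cardinality $\le\lambda$ in which $(P,R_1,\dots,R_k)$ is isomorphic to a member of $\st\bar G$.
\end{lem}

\proof Let $G'$ be the set of all seeds of the form $(\Omega_0,Y)$. Enlarge the given model, naming its old universe by a new predicate. Attach to each $x\in P$ a system converging to the corresponding member of $\Omega_0$, and add $U$ and $\varepsilon$ so as to code all subsets of $P$. The enlarged model satisfies the sentence of $\L$ which says:
\begin{enumerate}
\item $\psi$ holds in the old universe;
\item $P,R_1,\dots,R_k,I,J$ (with no family of subsets) represent a member of $\bar G$;
\item $P,U,\varepsilon,I,J$ do not represent a member of $\bar{G'}$.
\end{enumerate}
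The last clause holds because the family of all subsets of $\Omega_0$ has more than $\lambda$ members. Take a model of this sentence of cardinality $\le\lambda$. If the structure represented in clause 2 were $\ms$, then the one in clause 3 would belong to $G'$. So by (\ref{fix}) it is $e[\mb]$ for some $\mb\in\st\bar G$. \qed

\begin{thm}\label{compact}
Every extension of $\L_0$ with $\LS{\lambda}$ is $\kappa$-compact for all $\kappa<\sigma$.
\end{thm}

\proof Let $\L$ be such an extension. Let $\Phi$ be a set of fewer than $\sigma$ satisfiable sentences of $\L$, closed under conjunction, and let $\tau$ be its vocabulary. For an internal $\st\tau$-structure $\ma$, let $\pi(\ma)$ be the real $\tau$-structure it determines.

Start with a model of cardinality $\le\lambda$ for each $\phi\in\Phi$, and close under $X\mapsto X\cup\pi[\st X]$ in $\mu$ steps. By (a) we get a set $S$ of at most $\lambda$ structures, each of cardinality $\le\lambda$, with $\pi[\st S]\subseteq S$. For $\eta<\mu$ define
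\[Z_0=S,\qquad Z_{\eta+1}=\pi[\st Z_\eta],\]
with intersections at limit stages. Here $\st Z_\eta$ means $\st(Z_\eta)$. By induction the sequence is decreasing. Put
\[X_{\phi,\xi}=\{\ma\in\st Z_\xi:\pi(\ma)\models\phi\}.\]
We show that for each $\phi\in\Phi$ and all sufficiently large $\xi<\mu$ this set is internal and nonempty.

Fix $\phi$. Let $\tau_\phi$ be its finite vocabulary and let $C=\{\ma\in S:\ma\models\phi\}$. Code the $\tau_\phi$-reducts of the members of $S$ into one seed $\ms$ with universe $\Omega_0$, as follows. It has unary predicates $F'\subseteq F$, and finitely many relations which attach to each $x\in F$ a $\tau_\phi$-structure $\ms[x]$. There is a bijection $f:F\to S$ with $\ms[x]\cong f(x)\rest\tau_\phi$ and $f[F']=C$. Let $G=\{\ms\}$.

\claim{1} For every $\eta<\mu$ and $\mb\in G_\eta$ there is $f:F^\mb\to S$ such that
\begin{enumerate}
\item[(i)] $\mb[x]\cong f(x)\rest\tau_\phi$ for all $x\in F^\mb$;
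\item[(ii)] the range of $f$ contains $Z_\eta$;
\item[(iii)] for all $\xi<\mu$, if $C\cap Z_\xi\ne\emptyset$, then $f(x)\in Z_\xi$ for some $x\in(F')^\mb$.
\end{enumerate}

We use induction on $\eta$. The case $\mb=\ms$ and the limit case are clear. Let $\mb=e[\mb']\in G_{\eta+1}$, where $\mb'\in\st(G_\eta)$. Transfer of the induction hypothesis gives an internal $f':F^{\mb'}\to\st S$. Put $f(e(x))=\pi(f'(x))$. Then (i) holds, since an internal isomorphism is an isomorphism. The range of $f$ contains $\pi[\st Z_\eta]=Z_{\eta+1}$. If $C\cap Z_\xi\ne\emptyset$, then $f'(x)\in\st Z_\xi$ for some $x\in(F')^{\mb'}$, so $f(e(x))\in Z_{\xi+1}\subseteq Z_\xi$. The Claim is proved.

Apply Lemma~\ref{force} to the sentence saying that for all $x\in F$, we have $x\in F'$ if and only if the structure attached to $x$ satisfies $\phi$. We get $\eta<\mu$ and $\mb\in\st(G_\eta)$ which, as a real structure, satisfies this sentence. Transfer of Claim 1 gives an internal $f:F^\mb\to\st S$ with the internal versions of (i)--(iii). By (i),
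\begin{equation}\label{correct}
x\in(F')^\mb\iff\pi(f(x))\models\phi\qquad\mbox{for all }x\in F^\mb.
\end{equation}

\claim{2} $X_{\phi,\xi}$ is internal whenever $\eta\le\xi<\mu$.
\medskip

By (ii), the range of $f$ contains $\st Z_\xi$. So (\ref{correct}) gives $X_{\phi,\xi}=f[(F')^\mb]\cap\st Z_\xi$.

\claim{3} $X_{\phi,\xi}$ is nonempty for every $\xi<\mu$.
\medskip

As $\pi[X_{\phi,\xi}]=C\cap Z_{\xi+1}$, it suffices to prove that $C\cap Z_\delta\ne\emptyset$ for all $\delta<\mu$. This holds for $\delta=0$. Suppose $\delta>0$ and it holds below $\delta$. Take $\zeta\in\st\delta$ as in (c), and let $Z'$ be the $\zeta$-th term of the image of the sequence $\langle Z_\xi:\xi<\mu\rangle$. By transfer, $\st C\cap Z'\ne\emptyset$. By the internal version of (iii) there is $x\in(F')^\mb$ with $f(x)\in Z'$. Now $Z'\subseteq\st Z_\xi$ for all $\xi<\delta$. So by (\ref{correct}),
\[\pi(f(x))\in C\cap\bigcap_{\xi<\delta}Z_{\xi+1}=C\cap Z_\delta.\]
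The Claim is proved.

Since $|\Phi|<\mu$, there is one $\xi<\mu$ for which all the sets $X_{\phi,\xi}$, $\phi\in\Phi$, are internal and nonempty. As $\Phi$ is closed under conjunction, they have the finite intersection property. By (b) they have a common member $\ma$, and $\pi(\ma)$ is a model of $\Phi$. \qed

We still cannot apply Zorn's Lemma, because quantifiers are proper classes. It is here that $\qc$ is needed. For a structure $\ma$ of a finite vocabulary and a sequence $\bar a$ of its elements, let $\tp_0(\ma,\bar a)$ be the atomic type of $\bar a$, and let
\[\tp_{n+1}(\ma,\bar a)=\{\tp_n(\ma,\bar a^\frown\bar b):\bar b\in{}^\lambda A\}.\]
Write $\ma\equiv_n\mb$ if $\tp_n(\ma,\emptyset)=\tp_n(\mb,\emptyset)$. For a fixed vocabulary these types form a set, and each of them is expressed by a sentence of $L_{\infty\lambda^+}$. The following argument is Lindstr\"om's back-and-forth argument, carried out in $\sigma$ steps.

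\begin{pro}\label{bound}
If $\L\ge\L_0$ has $\LS{\lambda}$, then every $\phi\in\L$ is invariant under $\equiv_n$ for some $n<\omega$.
\end{pro}

\proof Suppose that for each $n$ there are $\ma_n\equiv_n\mb_n$ with $\ma_n\models\phi$ and $\mb_n\models\neg\phi$. An \emph{$n$-play} of length $k\le n$ is a sequence $s$ of $k$ pairs $(\bar a_l,\bar b_l)\in{}^\lambda A_n\times{}^\lambda B_n$ such that for all $l\le k$,
\[\tp_{n-l}(\ma_n,\bar a_1\dots\bar a_l)=\tp_{n-l}(\mb_n,\bar b_1\dots\bar b_l).\]
A play $s$ determines a partial isomorphism $f_s$, which grows with $s$. If $k+2\le n$ and $|X'|\le\lambda$, then $s$ extends to a play of length $k+2$ whose map has $X'\cap A_n$ in its domain and $X'\cap B_n$ in its range.

Let $X$ consist of all plays and all elements of the $\ma_n$ and $\mb_n$. Take a large $H(\gamma)$, with constants for these objects and for $\lambda$. Add predicates $(P,R_1,R_2)$ for the tree ${}^{<\omega}\lambda$ with the relations ``is an initial segment of'' and ``is shorter than''. This tree is isomorphic to a seed with universe $\Omega_0$. Let $\psi\in\L$ be the conjunction of
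\begin{enumerate}
\item finitely many first order sentences true in this model, enough for the elementary facts about plays and trees used in this proof;
\item ``for all $n\in\omega$, $\ma_n\models\phi$ and $\mb_n\models\neg\phi$'';
\item ``$([X]^{\le\lambda},\subseteq)$ belongs to $\qc$''.
\end{enumerate}
Let $\mn$ be a model of $\psi$ given by Lemma~\ref{force}. Its tree is isomorphic to an internal structure, so it is $\sigma$-saturated by (b). In particular $\mn$ has an infinite integer $n$. As $\mn$ has cardinality $\le\lambda$, the order $[X]^{\le\lambda}$ of $\mn$ has a cofinal increasing sequence $\langle X_\xi:\xi<\sigma\rangle$.

We choose an increasing sequence of $n$-plays $s_\xi$, $\xi<\sigma$, in $\mn$, keeping $n-\lh(s_\xi)$ infinite. We start with the empty play. We let $s_{\xi+1}$ be an extension of $s_\xi$ by two moves which takes care of $X_\xi$ on both sides.

Let $\delta<\sigma$ be a limit ordinal. The plays $s_\xi$, $\xi<\delta$, all lie in one $X_\zeta$. In $\mn$, the initial segments of the $n$-plays in $X_\zeta$ form a tree isomorphic to a downward closed subtree of ${}^{<\omega}\lambda$. Let $z_\xi$ be the image of $s_\xi$. By saturation, some node $z$ of the tree ${}^{<\omega}\lambda$ of $\mn$ extends all the $z_\xi$ and has $n-\lh(z)$ infinite. Let $s_\delta$ be the play corresponding to the longest initial segment of $z$ in the subtree.

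The union of the maps $f_{s_\xi}$ is an isomorphism between the structures $\ma_n$ and $\mb_n$ of $\mn$. This contradicts clause 2. \qed

\begin{thm}\label{main}
Suppose $\lambda$ is $\sigma$-suitable. Then there is a logic $\L^*$, with $\loo<\L^*\le L_{\infty\lambda^+}$, which is maximal with $\LS{\lambda}$ and is $\kappa$-compact for all $\kappa<\sigma$. Every extension of $\L_0$ with $\LS{\lambda}$ is contained in such a logic.
\end{thm}

\proof Consider the quantifiers which are invariant under some $\equiv_n$. Each is coded by a set of types, so we may treat them as forming a set $\cal Q$. By Propositions \ref{ls} and \ref{bound}, $\L_0$ is of the form $\loo({\cal Q}')$ with ${\cal Q}'\subseteq\cal Q$, and so is every extension of $\L_0$ with $\LS{\lambda}$.

The condition ``$\loo({\cal Q}')$ has $\LS{\lambda}$'' concerns one sentence at a time, so it is preserved by unions of chains. By Zorn's Lemma, any such ${\cal Q}'$ extends to a maximal one, ${\cal Q}^*$. Let $\L^*=\loo({\cal Q}^*)$. It is $\kappa$-compact for all $\kappa<\sigma$, by Theorem~\ref{compact}. It is not first order, since $\qc$ separates dense linear orders without end points of cofinalities $\sigma$ and $\omega$.

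Suppose $\L\ge\L^*$ has $\LS{\lambda}$, and let $Q$ be the class of models of a sentence of $\L$. Then $Q\in\cal Q$ by Proposition~\ref{bound}. The logic $\loo({\cal Q}^*\cup\{Q\})$ is a sublogic of $\L$, so it has $\LS{\lambda}$. Hence $Q\in{\cal Q}^*$, and $\L\le\L^*$. \qed

Taking $\sigma=\kappa^+$ we get the analogue of Theorem~\ref{lind}:

\begin{cor}\label{cor}
Let $\kappa$ be an infinite cardinal. Suppose that $\lambda>\kappa$ is inaccessible, or that $\lambda=2^\nu$, where $\nu=\beth_\nu>\kappa^+$ has cofinality $\kappa^+$. Then some proper extension of $\loo$ is maximal with $\kappa$-compactness and $\LS{\lambda}$.
\end{cor}

Theorem~\ref{main} is in one respect stronger than its model. First order logic is not maximal with $\LS{\aleph_0}$ alone, as the quantifier ``there are infinitely many'' shows. In contrast, that quantifier cannot be added to $\L_0$ without losing $\LS{\lambda}$. Since the $\Delta$-operation preserves $\LS{\lambda}$ \cite{MSS76}, the logics $\L^*$ are also $\Delta$-closed. The cardinal $\lambda$ need not be large compared with the continuum: Definition~\ref{suitable} also covers a weakly inaccessible $\lambda=\lambda^{<\lambda}$, such as $2^{\aleph_0}$ after inaccessibly many Cohen reals have been added.

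The logic $\L_0$ is given by the construction above, but $\L^*$ comes from Zorn's Lemma, and we have no syntax for it. Being $\aleph_0$-compact, $\L^*$ does not contain $L_{\omega_1\omega}$. So we leave open whether $L_{\kappa\omega}$ has a maximal extension with the properties considered in \cite{ShVa05}. We also do not know whether Corollary~\ref{cor} holds for $\kappa=\aleph_0$ and $\lambda=\aleph_1$, or with full compactness in place of $\kappa$-compactness.

\end{document}
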